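\documentclass[12pt,a4paper,fleqn]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Li}{{\rm Li}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\newenvironment{proof}{\noindent{\it Proof}:}{\hfill$\square$\par\medskip}

\begin{document}

\title{Arguments of polylogarithms in an integral\\
and rigidity of the Bloch group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether polylogarithms in the integral of an elementary function
can be given arguments in the field of the integrand. For the
dilogarithm we prove that they can. For the trilogarithm we compute the
obstruction over rational function fields, and prove that a positive
answer in general is equivalent to the rigidity conjecture for the
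Bloch group.
\end{abstract}

\section{Introduction}

Let $F$ be a differential field with algebraically closed constants.
By Liouville's theorem, an element $f\in F$ with an elementary integral
can be written as
$$
f = Dw + \sum c_i\frac{Du_i}{u_i}
$$
with constants $c_i$ and $w,u_i\in F$. This says which functions may
appear in the integral, and it also says that their arguments lie in
$F$. Integration algorithms depend on the second statement, since it
spares them a search through algebraic extensions.

For dilogarithms, Baddoura \cite{Bad} and Kaur and Srinivasan
\cite{KS1}, \cite{KS2} proved theorems of this type for integrals
lying in transcendental towers. Hebisch \cite{Heb} admitted algebraic
extensions in the tower, and obtained arguments in an unspecified
algebraic extension of $F$. He ended his paper with the suggestion that
arguments of polylogarithms can be found in the base field once
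algebraic constants are adjoined. The related problem of finding
rational arguments for a symbol with rational letters arises in the
method of Duhr, Gangl and Rhodes \cite{DGR}.

We study this question when $F$ is a field of elementary functions,
algebraic functions included. For dilogarithms the answer is positive
(Theorem \ref{descent}). Our main result is that for trilogarithms a
positive answer is equivalent to the rigidity conjecture
$$
K_3^{\rm ind}(\Qbar) = K_3^{\rm ind}(\CC)
$$
(Theorem \ref{equiv}). This conjecture says that the Bloch group of
$\CC$ is countable. Equivalently, the kernel of the Dehn invariant on
scissors congruence classes is countable in hyperbolic and in spherical
$3$-space, see \cite{Neu}. The equivalence already holds for integrands
built from $x$, $e^x$ and logarithms. It comes from an unconditional
computation of the obstruction (Theorem \ref{obstruction}), which also
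gives a positive answer when the singular hypersurfaces are
unirational. We do not prove the rigidity conjecture, so the question
for trilogarithms is reduced to it and not settled. For higher orders
we prove only that the letters of the leading symbol lie in $F$
(Theorem \ref{symbol}). For base fields which are not elementary the
suggestion is false, and we give an example in the last section.

The proofs have two ingredients. The first is formula (\ref{recover}),
which recovers the symbol of the integral from the integrand. The
second is the homotopy invariance theorem of Rudenko \cite{Rud} for the
trilogarithmic complex of Goncharov \cite{Gon}.

\section{Setup and preliminaries}

Let $C$ be an algebraically closed field of characteristic zero. All
differential fields have derivation $D$ and field of constants $C$. An
elementary extension is a finite tower of algebraic elements,
exponentials and logarithms. An {\it elementary field} is an elementary
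extension of $C(x)$, where $Dx=1$.

Exponentials and logarithms can always be adjoined without adding
constants. Taking the trace shows that a logarithm which is algebraic
over a differential field lies in it, so an extension by logarithms is
purely transcendental. Any two elementary extensions of $F$ embed over
$F$ in a third one. To see this, adjoin the generators of the first to
the second one at a time. A generator $\theta$ which is transcendental
over its predecessors stays so, since otherwise a trace or a norm would
produce a new constant $\theta-w$ or $\theta^k/w$ in the first
extension.

For $n\geq1$ put
$$
P_n(h) = \log(h)^{n-1}\frac{D(1-h)}{1-h}.
$$
This is the derivative of
$\sum_{j=1}^n(-1)^j\frac{(n-1)!}{(n-j)!}\log(h)^{n-j}\Li_j(h)$.
Following \cite{Heb}, we say that $f$ has an {\it integral of order $n$
over $L$} if in some elementary extension of $L$ we have
\begin{equation}\label{formula}
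f = DE+\sum_i d_iP_{n_i}(h_i),
\end{equation}
where $d_i\in C$, $h_i\in L\setminus\{0,1\}$ and $2\leq n_i\leq n$.
Order $1$ means that the sum is empty. The choice of logarithms does
not matter: adding a constant to $\log(h)$ changes $P_n(h)$ by a
combination of the $P_j(h)$ with $j<n$, and $P_1(h)=D\log(1-h)$.

From now on vector spaces and their tensor products are over $C$. For a
field $L\supset C$ put
$$
U_L=L^*\otimes_{\mathbb Z}C,\qquad V_L=U_L/U_C,
$$
and write $[u]$ for the class of $u\in L^*$ in either space. If
$F\subset L$, then $U_F\subset U_L$ and $V_F\subset V_L$. If $L/F$ is
finite and Galois, averaging over the Galois group maps $U_L$ onto
$U_F$. For $v=\sum c_j[u_j]$ we write $Dv/v=\sum c_jDu_j/u_j$, and
likewise for other derivations and for $d:L\to\Omega_{L/C}$. We use two
standard criteria.
\begin{itemize}
\item[(V1)] If $dv/v\in dL$, then $v=0$ in $V_L$
(\cite{Ros}, Proposition 4).
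\item[(V2)] If $L$ is finitely generated over $C$ and $v$ is killed by
all discrete valuations of $L$ trivial on $C$, then $v=0$ in $V_L$.
Indeed, $L^*/C^*$ embeds in the group of divisors of a normal
projective model.
\end{itemize}

For $n\geq2$ put
$$
T_n(L)=\Sym^{n-2}V_L\otimes\Lambda^2V_L,\qquad
s_n(h)=[h]^{n-2}\otimes[h]\wedge[1-h].
$$
Let $S_n(L)\subset T_n(L)$ be the span of the $s_n(h)$ with
$h\in L\setminus\{0,1\}$. The {\it symbol} of a formula
(\ref{formula}) of order $n$ is $\sum_{n_i=n}d_is_n(h_i)$.

Let $M$ be a differential field, let $W\subset V_M$ be finite
dimensional, and let $\log:W\to M$ be a linear map with $D\log w=Dw/w$.
For $p\in\Sym\,W$ and $w\in W$ define
$$
\Psi(p\otimes w)=p(\log)\frac{Dw}{w}.
$$
We regard $\Sym\,W\otimes\Lambda W$ as the space of polynomial
differential forms on $W^*$ and denote its exterior derivative by
$\Delta$. Closed forms of positive degree are exact. The next two
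lemmas are known. The first is the criterion of Zagier \cite{Zag}, and
the second is the normalization at a place used in \cite{Heb}.

\begin{lemma}\label{psi}
Suppose that $t\in\Sym^{n-1}W\otimes W$ satisfies
$\Delta t=(n-1)\sum d_is_n(h_i)$, where $[h_i],[1-h_i]\in W$. Then,
with the chosen logarithms,
$$
\Psi(t)-\sum d_iP_n(h_i)\in DM.
$$
In particular, a formula (\ref{formula}) of order $n$ with symbol $0$
can be replaced by one of order $n-1$ with the same arguments.
\end{lemma}
\begin{proof}
We have $\Delta([h]^{n-1}\otimes[1-h])=(n-1)s_n(h)$. So
$t-\sum d_i[h_i]^{n-1}\otimes[1-h_i]=\Delta p$ for a polynomial $p$,
and $\Psi(\Delta p)=D(p(\log))$. For the last statement adjoin the
logarithms of all $1-h_i$, change the logarithms to a linear choice,
and take $t=0$.
\end{proof}

\begin{lemma}\label{special}
If $F$ is a purely transcendental extension of $R\supset C$, then
$S_n(F)\cap T_n(R)=S_n(R)$.
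\end{lemma}
\begin{proof}
It suffices to treat $F=R(t)$. Taking the leading coefficient at
$t=\infty$ gives a retraction $V_F\to V_R$. It sends $s_n(h)$ to
$s_n(h(\infty))$ when $h(\infty)\ne0,1,\infty$. In the three remaining
cases it kills $[1-h]$, $[h]$ or $[h]-[1-h]$ respectively, and hence
kills $s_n(h)$.
\end{proof}

We now list what we need from $K$-theory. All groups are tensored with
$C$. Let $\cP(L)$ be the space generated by symbols $\{h\}$,
$h\in L\setminus\{0,1\}$, subject to the relations
$$
\{a\}-\{b\}+\Big\{\frac ba\Big\}
-\Big\{\frac{1-a^{-1}}{1-b^{-1}}\Big\}
+\Big\{\frac{1-a}{1-b}\Big\}=0\qquad(a\ne b).
$$
Put $\{0\}=\{1\}=\{\infty\}=0$. There are maps
\begin{align*}
&\delta:\cP(L)\to\Lambda^2U_L,
&&\delta\{h\}=[h]\wedge[1-h],\\
&\delta:\cP(L)\otimes U_L\to\Lambda^3U_L,
&&\delta(p\otimes u)=\delta p\wedge u.
\end{align*}
Their cokernels are the Milnor groups $K_2^M(L)$ and $K_3^M(L)$. The
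kernel of the first map is the {\it Bloch group} $\cB(L)$. We call
elements of the kernel of the second map {\it cycles}, and linear
combinations of the elements $\{h\}\otimes[h]$ {\it boundaries}. Let
$H(L)$ be the space of cycles modulo boundaries.

Let $v$ be a discrete valuation of $L$ with residue field $k$. It gives
a specialization $\cP(L)\to\cP(k)$, $\{h\}\mapsto\{\bar h\}$, and the
usual residue maps $\partial_v:\Lambda^nU_L\to\Lambda^{n-1}U_k$, which
pass to Milnor groups. It also gives a map
$$
\partial_v:H(L)\to\cB(k),\qquad
\partial_v(\{h\}\otimes[u])=v(u)\{\bar h\}.
$$
We use the following results.
\begin{itemize}
\item[(K1)] The map $K_n^M(k)\to K_n^M(L)$ is injective for every field
extension. A class in $K_2^M(k(t))$ whose residues at all closed points
of the affine line vanish comes from $K_2^M(k)$. See \cite{Mil},
\cite{BT}.
\item[(K2)] The space $\cB(k)$ is naturally isomorphic to
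$K_3^{\rm ind}(k)\otimes C$. The map $\cB(k)\to\cB(L)$ is injective for
every field extension, and bijective for $L=k(t)$. See \cite{Sus},
\cite{Lev}.
\item[(K3)] The sequence
$$
0\to H(k)\to H(k(t))\stackrel{\partial}{\longrightarrow}
\bigoplus_q\cB(k[t]/q)\to0
$$
is exact, where $q$ runs over the monic irreducible polynomials. For a
finite extension $L/k$ there is a norm map whose composition with
$H(k)\to H(L)$ is multiplication by $[L:k]$, so $H(k)\to H(L)$ is
injective. See \cite{Rud}, Theorem 1.2 and Corollary 1.3.
\end{itemize}
By (K2) the map $\cP(k)\to\cP(L)$ is also injective, and we treat it as
an inclusion. For $L\supset C$ put
$$
N(L)=\cB(L)/\cB(C).
$$
If $L$ is unirational, that is, contained in a purely transcendental
extension of $C$, then $N(L)=0$ by (K2). The {\it rigidity conjecture}
is the assertion that $\cB(\Qbar)=\cB(\CC)$. Its equivalent forms are
discussed in \cite{Neu}, Section 2.

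\section{Main results}

\begin{theorem}\label{symbol}
Let $F$ be an elementary field and $n\geq2$. Suppose that $f\in F$
satisfies a formula (\ref{formula}) of order $n$ in an elementary
extension of $F$. Then the symbol of this formula lies in $T_n(F)$ and
depends only on $f$ and $n$.
\end{theorem}

\begin{theorem}\label{descent}
Let $F$ be an elementary field. Suppose that $f\in F$ has an integral
of order $n$, with symbol $s$, over a finite algebraic extension $L$ of
$F$.
\begin{enumerate}
\item If $n=2$, then $f$ has an integral of order $2$ over $F$.
\item If $n=3$ and $s\in S_3(F)$, then $f$ has an integral of order $3$
over $F$. If $n=3$ and $s\notin S_3(F)$, then $f$ has no integral of
any order over $F$.
\item If $n=3$ and $N(L)=0$, then $s\in S_3(F)$. This applies whenever
$L$ is unirational.
\end{enumerate}
\end{theorem}

The first part, combined with Theorem 3.3 of \cite{Heb}, gives the full
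analogue of Liouville's theorem. If an element of an elementary field
$F$ has an integral in a tower of algebraic elements, exponentials,
logarithms and dilogarithms, then it has an integral of order $2$ over
$F$.

Now let $R=C(x_1,\dots,x_m)$ be a rational function field. For every
irreducible hypersurface $Z$ of affine $m$-space fix an irreducible
equation $q_Z$. The classes $[q_Z]$ form a basis of $V_R$. Let $I(R)$
be the space of elements of $T_3(R)=V_R\otimes\Lambda^2V_R$ killed by
both of the maps
$$
u\otimes v\wedge w\mapsto u\otimes\frac{dv}{v}\wedge\frac{dw}{w}
\in V_R\otimes\Omega^2_{R/C},
$$
$$
u\otimes v\wedge w\mapsto u\wedge v\wedge w\in\Lambda^3V_R.
$$
In the language of \cite{DGR} these are the integrable symbols of
weight $3$, taken modulo products.

\begin{theorem}\label{obstruction}
Let $\bar R$ be the algebraic closure of $R$. Then
$S_3(\bar R)\cap T_3(R)=I(R)$, and there is an isomorphism
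$$
I(R)/S_3(R)\cong\bigoplus_ZN(C(Z)).
$$
The component of $s\in I(R)$ at $Z$ is zero if $[q_Z]$ does not occur
in $s$. In particular, $s\in S_3(R)$ if all hypersurfaces occurring in
$s$ are unirational.
\end{theorem}

\begin{theorem}\label{equiv}
For $C=\CC$ the following statements are equivalent.
\begin{itemize}
\item[(a)] The rigidity conjecture holds.
\item[(b)] Let $F$ be any elementary field. If $f\in F$ has an integral
of order $3$ over a finite algebraic extension of $F$, then it has an
integral of order $3$ over $F$.
\item[(c)] Let $F$ be any extension of $\CC(x,e^x)$ by finitely many
logarithms of elements of $\CC(x,e^x)$. If $f\in F$ has an integral of
order $3$ over a finite algebraic extension of $F$, then it has an
integral of some order over $F$.
\item[(d)] We have $I(R)=S_3(R)$ for $R=\CC(x_1,x_2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). A finitely generated extension $L$ of $\CC$ embeds in $\CC$
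as an abstract field over $\Qbar$. By (K2) we get $\cB(L)=\cB(\Qbar)$,
so $N(L)=0$, and Theorem \ref{descent} gives (b). Clearly (b) implies
(c).

Assume (c). Identify $R$ with $\CC(x,e^x)$ and let $s\in I(R)$. The
second condition defining $I(R)$ says that $\Delta s=0$. So
$2s=\Delta t$ with $t\in\Sym^2W\otimes W$, where $W\subset V_R$ is
spanned by the classes of finitely many elements of $R$. Let $F$ be $R$
extended by their logarithms, and put $f=\Psi(t)\in F$. By Theorem
\ref{obstruction} we have $s\in S_3(L)$ for a finite extension $L$ of
$R$. After enlarging $W$, Lemma \ref{psi} shows that $f$ has an
integral of order $3$ over $FL$ with symbol $s$. By (c) and Theorem
\ref{descent} we have $s\in S_3(F)$, and then $s\in S_3(R)$ by Lemma
\ref{special}. This is (d).

Assume (d). Every curve is birational to a plane curve, so Theorem
\ref{obstruction} gives $\cB(\CC(Z))=\cB(\CC)$ for every irreducible
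complex curve $Z$. Let $k\subset k'$ be algebraically closed subfields
of $\CC$, with $k'$ of transcendence degree one over $k$, and let
$b\in\cB(k')$. Then $b\in\cB(k(Z))$ for a smooth curve $Z$ over $k$.
Extending the ground field of $Z$ to $\CC$, we find that $b$ becomes
equal to some $b_0\in\cB(\CC)$. Specialization at a $k$-point of $Z$
shows that $b_0\in\cP(k)$, hence $b_0\in\cB(k)$. By injectivity $b=b_0$
already in $\cB(k(Z))$. So $\cB(k')=\cB(k)$. Every element of
$\cB(\CC)$ is defined over a field of finite transcendence degree over
$\Qbar$, and (a) follows by induction on this degree.
\end{proof}

\section{Symbol of an integrand}

For an elementary field $M$ let $V_M^0$ be the space of those
$v\in V_M$ for which $Dv/v\in DM$. Such a $v$ has a logarithm
$\log v\in M$, unique up to a constant. Put
$$
\eta_v=d(\log v)-\frac{dv}{v}\in\Omega_{M/C}.
$$
This form is closed, is linear in $v$, and vanishes on $D$. The
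following lemma is a version of the structure theorem of Risch
\cite{Risch}, and the proof is the argument of Ax \cite{Ax}.

\begin{lemma}\label{basis}
As $v$ runs over a basis of $V_M^0$, the forms $\eta_v$ together with
$dx$ are a basis of $\Omega_{M/C}$ over $M$.
\end{lemma}
\begin{proof}
To see that the forms span, go up the tower defining $M$. An algebraic
step contributes nothing new. If $\theta=\log u$, then
$d\theta=\eta_{[u]}+du/u$. If $\theta=\exp u$, then
$d\theta/\theta=du-\eta_{[\theta]}$.

Evaluation on $D$ shows that $dx$ occurs in no linear relation. Suppose
that $\sum a_j\eta_{v_j}=0$ is a shortest relation, with $a_1=1$. The
Lie derivative along $D$ kills each $\eta_v$ by Cartan's formula. So
$\sum(Da_j)\eta_{v_j}=0$, and by minimality all $a_j$ are constants.
Then $\eta_v=0$ for $v=\sum a_jv_j\ne0$, which contradicts (V1).
\end{proof}

By this lemma, for every linear form $\lambda:V_M\to C$ there is a
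unique derivation $X_\lambda$ of $M$ over $C$ such that
\begin{equation}\label{X}
X_\lambda x=0,\qquad
X_\lambda\log v=\frac{X_\lambda v}{v}+\lambda(v)\quad(v\in V_M^0).
\end{equation}

\begin{lemma}\label{deriv}
The derivations $X_\lambda$ commute with $D$ and with each other. They
preserve every elementary subfield $F$ of $M$, and $X_\lambda F=0$ if
$\lambda$ vanishes on $V_F$. If $h,\log(h)\in M$ and $n\geq2$, then
\begin{equation}\label{lower}
X_\lambda P_n(h)=
D\Big(\log(h)^{n-1}\frac{X_\lambda(1-h)}{1-h}\Big)
+(n-1)\lambda[h]\,P_{n-1}(h).
\end{equation}
\end{lemma}
\begin{proof}
A closed form $\omega$ satisfies
$\omega([X,Y])=X\omega(Y)-Y\omega(X)$. The basis forms of Lemma
\ref{basis} are closed and take constant values on $D$ and on all
$X_\lambda$, so these derivations commute.

For $g\in F$, Lemma \ref{basis} applied to $F$ gives
$dg=a\,dx+\sum a_j\eta_{v_j}$ with $a,a_j\in F$ and $v_j\in V_F^0$.
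Hence $X_\lambda g=\sum a_j\lambda(v_j)$, which proves the claims about
$F$.

Formula (\ref{lower}) follows from (\ref{X}) and the identities
$$
X_\lambda\frac{D(1-h)}{1-h}=D\frac{X_\lambda(1-h)}{1-h},\qquad
\frac{X_\lambda h}{h}\,\frac{D(1-h)}{1-h}
=\frac{Dh}{h}\,\frac{X_\lambda(1-h)}{1-h}.
$$
\end{proof}

We turn to Theorem \ref{symbol}.

\begin{proof}
Let $M\supset F$ be an elementary field in which (\ref{formula}) holds
and which contains all $\log(1-h_i)$. We regard the symbol $s$ as a
multilinear function of linear forms
$\lambda_1,\dots,\lambda_{n-2},\mu,\nu$ on $V_M$:
$$
s(\lambda;\mu,\nu)=\sum_{n_i=n}e_i
\big(\mu[h_i]\,\nu[1-h_i]-\nu[h_i]\,\mu[1-h_i]\big),
$$
where $e_i=d_i\prod_j\lambda_j[h_i]$. Put
$$
g=\frac1{(n-1)!}X_{\lambda_1}\cdots X_{\lambda_{n-2}}f\in F.
$$
The derivations $X_\lambda$ preserve $DM$, and $P_1(h_i)\in DM$. So
repeated use of (\ref{lower}) gives
$$
g=DE_1+\sum_{n_i=n}e_iP_2(h_i)
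$$
with $E_1\in M$. One more use of (\ref{lower}) gives $X_\mu g=DA_\mu$,
where
$$
A_\mu=X_\mu E_1+\sum_{n_i=n}e_i\Big(
\log(h_i)\frac{X_\mu(1-h_i)}{1-h_i}+\mu[h_i]\log(1-h_i)\Big).
$$
Consider one bracket, omit the index $i$, and write
$a_\mu=X_\mu(1-h)/(1-h)$. By (\ref{X}), applying $X_\nu$ to the bracket
gives
$$
\frac{X_\nu h}{h}a_\mu+\log(h)X_\nu a_\mu
+\big(\nu[h]a_\mu+\mu[h]a_\nu\big)+\mu[h]\,\nu[1-h].
$$
The first three summands are symmetric in $\mu$ and $\nu$, and so is
$X_\nu X_\mu E_1$. Therefore
\begin{equation}\label{recover}
s(\lambda;\mu,\nu)=X_\nu A_\mu-X_\mu A_\nu.
\end{equation}
Since constants are killed by $X_\mu$ and $X_\nu$, here $A_\mu$ and
$A_\nu$ may be any primitives in $M$ of $X_\mu g$ and $X_\nu g$.

To prove that $s\in T_n(F)$ we must show that $s(\lambda;\mu,\nu)=0$
whenever one of the linear forms vanishes on $V_F$. If some $\lambda_j$
does, then $g=0$ by Lemma \ref{deriv}, and (\ref{recover}) gives the
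claim. Suppose that $\nu$ does. Then $X_\nu F=0$, so we may take
$A_\nu=0$. The element $X_\mu g$ of $F$ has an elementary integral, so
by Liouville's theorem $A_\mu=w+\log v$ with $w\in F$ and
$v\in V_F\cap V_M^0$. Hence
$$
X_\nu A_\mu=X_\nu w+\frac{X_\nu v}{v}+\nu(v)=0.
$$
The case of $\mu$ follows by antisymmetry.

Finally, two formulas of order $n$ for $f$ can be placed in one field
$M$. The right side of (\ref{recover}) is then the same for both, so
their symbols agree.
\end{proof}

\section{Algebraic extension}

In this section $F$ is finitely generated over $C$, and $L$ is a finite
extension of $F$ with normal closure $L'$. Let
$\bar\delta:\cP(L)\to\Lambda^2V_L$ be the map induced by $\delta$. Its
image is $S_2(L)$. Define
$$
\sigma:\cP(L)\otimes U_L\to T_3(L),\qquad
\sigma(p\otimes u)=u\otimes\bar\delta p.
$$
The image of the boundaries under $\sigma$ is $S_3(L)$.

\begin{lemma}\label{kernel}
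The kernel of $\bar\delta$ is $\cP(C)+\cB(L)$. Consequently, if
$N(L)=0$, then $\ker\bar\delta=\cP(C)$ and
$$
\ker\sigma=\cP(C)\otimes U_L+\cP(L)\otimes U_C.
$$
\end{lemma}
\begin{proof}
Let $\bar\delta p=0$. Then $\delta p=z+\sum u_j\wedge c_j$, where
$z\in\Lambda^2U_C$, $c_j\in U_C$, and the $u_j\in U_L$ are linearly
independent modulo $U_C$. This element is zero in $K_2^M(L)$. Taking
residues we get $\sum v(u_j)c_j=0$ for every discrete valuation $v$ of
$L$ trivial on $C$. By (V2) all $c_j$ are zero. Now (K1) gives
$z=\delta p_0$ with $p_0\in\cP(C)$, and $p-p_0\in\cB(L)$. The opposite
inclusion is clear.
\end{proof}

\begin{lemma}\label{two}
We have $S_2(L)\cap T_2(F)=S_2(F)$.
\end{lemma}
\begin{proof}
Lift an element of the left side to $z\in\Lambda^2U_F$. Then
$z\in\delta\cP(L')+U_{L'}\wedge U_C$. Averaging over the Galois group
of $L'/F$ gives $z-z_0\in\delta\cP(L')$ for some
$z_0\in U_F\wedge U_C$. So $z-z_0$ vanishes in $K_2^M(L')$, and by (K1)
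it vanishes in $K_2^M(F)$. Since $z_0$ maps to zero in $\Lambda^2V_F$,
the claim follows.
\end{proof}

\begin{lemma}\label{three}
If $N(L)=0$, then $S_3(L)\cap T_3(F)=S_3(F)$.
\end{lemma}
\begin{proof}
Let $\xi$ be a boundary over $L$ with $\sigma\xi\in T_3(F)$. As
$\sigma\xi$ also lies in $V_L\otimes S_2(L)$, Lemma \ref{two} shows
that it lies in $V_F\otimes S_2(F)$. By Lemma \ref{kernel} we can write
$$
\xi=\xi_0+\xi_1+\sum p_j\otimes c_j,
$$
where $\xi_0\in\cP(F)\otimes U_F$, $\xi_1\in\cP(C)\otimes U_L$,
$p_j\in\cP(L)$, and the $c_j\in U_C$ are linearly independent.

Choose compatible splittings $U_F=U_C\oplus V_F$ and
$U_L=U_C\oplus V_L$, and take the component of the equation
$\delta\xi=0$ in $\Lambda^2V_L\otimes U_C$. The contribution of $\xi_0$
lies in $\Lambda^2V_F\otimes U_C$, that of $\xi_1$ is zero, and that of
the last sum is $\sum\bar\delta p_j\otimes c_j$. Hence
$\bar\delta p_j\in\Lambda^2V_F$. By Lemmas \ref{two} and \ref{kernel}
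we get $p_j\in\cP(F)$. So the last sum can be absorbed in $\xi_0$, and
$\xi=\xi_0+\xi_1$.

Let $\xi'$ be the average of $\xi$ over the Galois group of $L'/F$.
Then $\xi'=\xi_0+\xi_1'$ with $\xi_1'\in\cP(C)\otimes U_F$. Thus $\xi'$
is defined over $F$, and $\sigma\xi'=\sigma\xi$. Being a boundary over
$L'$, it is a cycle over $F$ whose class dies in $H(L')$. By (K3) it is
a boundary over $F$, so $\sigma\xi\in S_3(F)$.
\end{proof}

These lemmas lead to Theorem \ref{descent}.

\begin{proof}
Part 3 follows from Theorem \ref{symbol} and Lemma \ref{three}.

For parts 1 and 2 we lower, step by step, the order of the terms whose
arguments are not in $F$. Suppose that $f=DE+A+B$, where $A$ is a
combination of terms $P_k(h)$ with $h\in F$, and $B$ is a combination
of terms $P_k(h)$ with $h\in L$ and $k\leq j$. Let $s'\in S_j(L)$ be
the symbol of $B$, and let $F'$ be $F$ extended by the logarithms
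occurring in $A$. Theorem \ref{symbol}, applied to $f-A\in F'$, gives
$s'\in T_j(F')$. Since $F$ is algebraically closed in $F'$, we have
$V_{F'}\cap V_L=V_F$. Hence $s'\in T_j(F)$.

If moreover $s'\in S_j(F)$, choose a combination $A'$ of terms $P_j(h)$
with $h\in F$ whose symbol is $s'$. Replace $A$ by $A+A'$ and $B$ by
$B-A'$. The new $B$ has symbol zero, so Lemma \ref{psi} gives a
decomposition of the same kind with $j-1$ in place of $j$.

For $j=2$ the condition $s'\in S_2(F)$ holds by Lemma \ref{two}. This
proves part 1. If $n=3$ and $s\in S_3(F)$, we make the step first for
$j=3$, starting with $A=0$, and then for $j=2$. This proves the first
half of part 2.

For the second half, suppose that $f$ has an integral over $F$, and let
$k\geq3$ be least such that it has one of order $k$. Compare it with
the given formula over $L$, regarded as a formula of order $k$. If
$k>3$, its symbol is zero by Theorem \ref{symbol}, and Lemma \ref{psi}
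contradicts the choice of $k$. So $k=3$, and Theorem \ref{symbol} gives
$s\in S_3(F)$.
\end{proof}

\section{Rational function fields}

Let $R=C(x_1,\dots,x_m)$, and let $\partial_Z$ be the residue along the
hypersurface $Z$. We use the basis $[q_Z]$ to write
$U_R=U_C\oplus V_R$. Recall that $N(R)=0$.

\begin{lemma}\label{affine}
A class in $K_2^M(R)$ killed by all $\partial_Z$ comes from $K_2^M(C)$.
The sequence
$$
0\to H(C)\to H(R)\stackrel{\partial}{\longrightarrow}
\bigoplus_Z\cB(C(Z))\to0
$$
is exact.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put
$k=C(x_1,\dots,x_{m-1})$. Hypersurfaces whose equation involves $x_m$
correspond to closed points of the affine line over $k$. The others are
the cylinders over hypersurfaces $Z_0$ in $m-1$ variables. A class
coming from $k$ has no residues along hypersurfaces of the first kind.
Its residue along a cylinder is the image of its residue along $Z_0$
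under an injective map. So both statements about kernels follow from
(K1), (K3) and the inductive hypothesis.

For surjectivity, first use (K3) to obtain the prescribed residues
along hypersurfaces of the first kind. By (K2) the remaining
discrepancies lie in the groups $\cB(C(Z_0)(x_m))=\cB(C(Z_0))$. By
induction they can be removed by adding a class from $H(k)$.
\end{proof}

\begin{lemma}\label{constres}
If $z\in\Lambda^2U_R$ and $\partial_Zz\in U_C$ for all $Z$, then the
image of $z$ in $\Lambda^2V_R$ lies in $S_2(R)$.
\end{lemma}
\begin{proof}
The element $z-\sum_Z[q_Z]\wedge\partial_Zz$ has the same image and has
no residues. By Lemma \ref{affine} it lies in
$\delta\cP(R)+\Lambda^2U_C$.
\end{proof}

\begin{lemma}\label{lift}
The image under $\sigma$ of the cycles over $R$ is $I(R)$.
\end{lemma}
\begin{proof}
If $\xi$ is a cycle, then $\sigma\xi\in I(R)$, because
$dh\wedge d(1-h)=0$ and $\delta\xi=0$.

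Conversely, let $s=\sum_Y[q_Y]\otimes z_Y\in I(R)$. The logarithmic
$2$-form attached to each $z_Y$ is zero. Its residue along $Z$ is
$dv/v$ with $v=\partial_Zz_Y$, so $\partial_Zz_Y\in U_C$ by (V1). Lemma
\ref{constres} gives $z_Y\in S_2(R)$. Hence $s=\sigma\xi$ for some
$\xi\in\cP(R)\otimes U_R$.

We now change $\xi$ by elements of $\ker\sigma$ until it is a cycle.
Since $s$ maps to zero in $\Lambda^3V_R$, we have
$$
\delta\xi=\sum_jz_j\wedge c_j+\sum_Zy_Z\wedge[q_Z]+y,
$$
where $z_j\in\Lambda^2V_R$, $y_Z\in\Lambda^2U_C$, $y\in\Lambda^3U_C$,
and the $c_j\in U_C$ are linearly independent. This element is zero in
$K_3^M(R)$.

Apply $\partial_Z$ and then $\partial_w$, where $w$ is a discrete
valuation of $C(Z)$ trivial on $C$. We get
$\sum_jw(\partial_Zz_j)c_j=0$. By (V2) it follows that
$\partial_Zz_j\in U_C$ for all $Z$ and $j$. So $z_j=\bar\delta p_j$ for
some $p_j\in\cP(R)$, by Lemma \ref{constres}. Subtracting
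$\sum p_j\otimes c_j$ from $\xi$, we may assume that all $z_j$ are
zero.

Now $\partial_Z$ shows that $y_Z$ vanishes in $K_2^M(C(Z))$, and so in
$K_2^M(C)$ by (K1). Subtracting an element of $\cP(C)\otimes U_R$, we
may assume that all $y_Z$ are zero. Then $y$ vanishes in $K_3^M(C)$ by
(K1), and we remove it by subtracting an element of
$\cP(C)\otimes U_C$. Thus $\xi$ becomes a cycle, and still
$\sigma\xi=s$.
\end{proof}

It remains to prove Theorem \ref{obstruction}.

\begin{proof}
By Lemmas \ref{lift} and \ref{affine} we have two surjections
$$
\sigma:H(R)\to I(R)/S_3(R),\qquad
\partial:H(R)\to\bigoplus_ZN(C(Z)).
$$
We show that their kernels are equal. Let $\xi$ be a cycle with
$\sigma\xi\in S_3(R)$. After subtracting a boundary we have
$\sigma\xi=0$, so by Lemma \ref{kernel}
$$
\xi\in\cP(C)\otimes U_R+\cP(R)\otimes U_C.
$$
Then every $\partial_Z\xi$ lies in $\cP(C)\cap\cB(C(Z))=\cB(C)$.
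Conversely, suppose that all $b_Z=\partial_Z\xi$ lie in $\cB(C)$. The
cycle $\xi-\sum b_Z\otimes[q_Z]$ has the same image under $\sigma$ as
$\xi$ and has no residues. By Lemma \ref{affine} it is the sum of a
boundary and a cycle over $C$, so $\sigma\xi\in S_3(R)$. This gives the
isomorphism.

Next, write a cycle $\xi$ as $\sum p_Z\otimes[q_Z]$ modulo
$\cP(R)\otimes U_C$. If $[q_Z]$ does not occur in $\sigma\xi$, then
$\bar\delta p_Z=0$. So $p_Z\in\cP(C)$ by Lemma \ref{kernel}, and
$\partial_Z\xi=p_Z$ has zero class in $N(C(Z))$.

Every $s_3(h)$ satisfies the two conditions defining $I$, and
$\Omega^2_{R/C}$ embeds in $\Omega^2_{\bar R/C}$. Hence
$S_3(\bar R)\cap T_3(R)\subset I(R)$. For the opposite inclusion we
prove by induction on $m$ that $\sigma\xi\in S_3(\bar R)$ for every
cycle $\xi$ over $R$. For $m=0$ we have $\sigma\xi=0$.

Write $R=k(t)$ with $t=x_m$, and let $\bar k$ be the algebraic closure
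of $k$. Over $\bar k(t)$ the cycle $\xi$ has residues
$b_a\in\cB(\bar k)$ at finitely many points $a\in\bar k$. By (K3),
\begin{equation}\label{split}
\xi=\sum_ab_a\otimes[t-a]+\gamma+\beta,
\end{equation}
where $\gamma$ is a cycle over $\bar k$ and $\beta$ is a boundary over
$\bar k(t)$.

Let $\pi$ be the linear map sending $\{h\}\otimes[u]$ to
$\{h(\infty)\}\otimes[c]$, where $c$ is the leading coefficient of $u$
at $t=\infty$. It sends boundaries to boundaries, fixes $\gamma$, and
kills the sum in (\ref{split}). So $\pi\xi$ differs from $\gamma$ by a
boundary. As $\pi\xi$ is defined over $k$, it is a cycle over $k$. By
induction $\sigma\gamma\in S_3(\bar k)$. Finally, $\sigma$ kills the
sum in (\ref{split}), because $\delta b_a=0$. Thus
$\sigma\xi=\sigma\gamma+\sigma\beta\in S_3(\bar R)$.
\end{proof}

\section{Further remarks}

Theorem \ref{descent} fails for general differential fields, already in
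order $2$. Put
$$
y=\sqrt x,\qquad u=\frac{1+y}{1-y},\qquad w=\frac{y-2}{y+2},\qquad
\theta=\frac{\log u}{y}.
$$
Then $D\theta=1/(x(1-x))-\theta/(2x)$, so $F=C(x,\theta)$ is a
differential field. Its quadratic extension $L=C(y,\log u)$ is
elementary. Consider
$$
f=\frac{2\theta}{x-4}=\log(u)\frac{Dw}{w}\in F.
$$
For distinct $a,b\in C$ we have
$s_2((y-a)/(b-a))=[y-a]\wedge[y-b]$. So $[u]\wedge[w]\in S_2(L)$, and
by Lemma \ref{psi} the element $f$ has an integral of order $2$ over
$L$ with this symbol.

Suppose that $f$ had an integral of some order over $F$. Theorem
\ref{symbol}, applied to $L$, and Lemma \ref{psi} would reduce its
order to $2$ and give $[u]\wedge[w]\in\Lambda^2V_F$. Since $[u]$ and
$[w]$ are linearly independent, this would force $[u]\in V_F$. But the
nontrivial automorphism of $L/F$ sends $[u]$ to $-[u]$, so no such
integral exists.

Derivations commuting with $D$ go back to Liouville, and they are used
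for elliptic integrals in \cite{Heb21}. Formula (\ref{recover}) obtains
the symbol from elementary integrals of elements of $F$. For
dilogarithms, what then remains is to decide whether the symbol lies in
$S_2(F)$, that is, whether it vanishes in $K_2^M(F)$ modulo symbols
with a constant entry. We know of no algorithm for this on curves of
positive genus. Obstructions to polylogarithmic evaluation on such
curves are the subject of \cite{BD}. The obstruction in Theorem
\ref{obstruction} is of a different kind, since there an expression by
trilogarithms always exists and only its field of definition is in
question.

Equation (\ref{split}) explains why rigidity enters. An element of
$\cB(C(Z))$ is a combination of dilogarithms which is locally constant
on $Z$ up to products of logarithms. It is therefore invisible in the
symbol once the equation of $Z$ has been split. Over $R$ it can be
removed only if five-term relations turn it into a combination with
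constant arguments.

For order $n\geq4$ our argument would need the analogue of (K3) for the
second cohomology of Goncharov's complex of weight $n$. Rudenko's
theorem concerns the cohomology in degree $n-1$, so it does not cover
this case. The question for these orders remains open. By Theorem
\ref{equiv}, a positive answer for all orders would include a proof of
the rigidity conjecture.

\end{document}
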